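\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\RK}{\mathcal R^{\mathrm{KL}}}
\newcommand{\RG}{\mathcal R^{\mathrm G}}
\newcommand{\RS}{\mathcal R^{\mathrm{sh}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Tails, Radius, and the Exact Range of Gaussian Minimax Theory in Linear Stochastic Optimization}
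\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimax regret of linear stochastic optimization when the data distribution ranges over a Kullback--Leibler (KL) ball of radius $\rho$. Yang and Yuan obtained a Gaussian limit for $\rho$ proportional to $1/n$, assuming a local expansion of the support function and an exponential moment. We remove the expansion and find the optimal error of the Gaussian approximation. In every dimension $d\ge2$ and for $C/n\le\rho\le c$, the largest relative error, over all centers and all compact convex feasible sets, is of order $\sqrt\rho+v$, where $v$ solves a scalar equation in the tails of the reference law. This gives a necessary and sufficient condition for Gaussian behavior. The condition is $\rho\to0$ for sub-Gaussian tails and $\rho=o(n^{-1/2})$ for Laplace tails. For tails of exponential order we also find the exact asymptotic risk past the threshold, for every feasible set: it is that of a Gaussian experiment with an additional unobservable shift. Finally, without an exponential moment, the data cannot reduce the minimax regret on any strictly convex feasible set.

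\medskip
\noindent\textbf{MSC2020 subject classifications:} Primary 62C20, 90C15; secondary 62B15, 62G35.
\end{abstract}

\section{Introduction}

A data-driven decision should perform well even if the sampling distribution differs somewhat from a nominal model. A natural benchmark is the smallest expected regret that any policy can guarantee over a neighborhood of that model. For very small neighborhoods, the benchmark can be computed in a Gaussian experiment. To use this reduction, one needs to know how accurate it is, how large the neighborhood may be, and what replaces it when it fails.

We address these questions for the linear problem
\[
\max_{w\in\Omega}\ w^\top\E_Qx,
\]
with $\Omega\subset\R^d$ compact and convex. Let $f_*(z)=\max_{w\in\Omega}w^\top z$, and let $w_*(z)$ be a measurable choice of maximizer. A policy observes $n$ independent draws from an unknown law $Q$ with $\KL(Q\|P)\le\rho$. The reference law $P$ has mean $\mu$ and covariance $\Sigma\succ0$. The minimax expected regret is denoted by $\RK$.

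The main theorem of \citet[Theorem~5.2]{YY} treats $\rho=M^2/(2n)$ with $M$ fixed. Suppose that $P$ has an exponential moment and that, for a scale function $a$ and a finite function $\psi$,
\begin{equation}
f_*(\mu+st)-f_*(\mu)-s\,w_*(\mu)^\top t=a(s)\{\psi(t)+o(1)\},\qquad s\downarrow0.
\label{eq:expansion}
\end{equation}
They show that
\begin{equation}
\frac{\RK}{a(n^{-1/2})}\longrightarrow
V_M:=\sup_{|T|\le M}\E\bigl[\psi_0(T)-\psi_0(\E[T\mid T+G])\bigr].
\label{eq:YY}
\end{equation}
Here $\psi_0=\psi\circ\Sigma^{1/2}$, the vector $G$ is standard Gaussian, and the supremum is over random vectors $T$ independent of $G$.

This result rests on three hypotheses: the expansion, the radius of order $1/n$, and the exponential moment. We determine the role of each. The expansion can be dropped, and the Gaussian comparison then holds uniformly over all feasible sets. The radius can grow up to a threshold set by the tails of $P$, and no further. The exponential moment cannot be dropped for any strictly convex feasible set with $V_M>0$.

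\subsection{Main contributions}

\paragraph{A uniform comparison with optimal error.}
Let $\RG$ be the minimax regret for Gaussian data with covariance $\Sigma$ and the same set of possible means. For all $n$, all small $\rho$, and every $\Omega$, Theorem~\ref{thm:main} gives
\[
|\RK-\RG|\le C\,(n^{-1/2}+\sqrt\rho+v)\,\RG,
\]
where $v$ is the tail index in \eqref{eq:v}. For $d\ge2$ and $\rho\ge C_0/n$, the bound is attained up to a constant, for every noise distribution with an exponential moment. In the setting of \eqref{eq:YY}, the relative error is $O(n^{-1/2})$.

\paragraph{The critical radius.}
Let $d\ge2$ and $\rho\to0$. The ratio $\RK/\RG$ tends to one uniformly over instances if and only if
\[
\rho\,\bigl\|\min\{|\xi|^2,\sqrt n\,|\xi|\}\bigr\|_{\exp}\longrightarrow0,
\qquad \xi=\Sigma^{-1/2}(x-\mu),
\]
where $\|\cdot\|_{\exp}$ is the exponential Orlicz norm. For tails $e^{-|x|^\zeta}$ with $1\le\zeta\le2$, this reads $M=o(n^{\zeta/4})$.

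\paragraph{Exact risk beyond the critical radius.}
Part of the entropy budget can be spent on moving the mean without affecting the sample. Adding such shifts to the Gaussian model gives the exact asymptotic risk, for every feasible set and every $\rho\to0$, when the tails are of exponential order in all directions. At smooth instances we obtain an explicit formula. We also show that, at these instances, a truncated version of sample average approximation (SAA) attains the sharp constant for $1/n\ll\rho$ up to the critical radius, without using $P$ or $\rho$.

\paragraph{Necessity of the exponential moment.}
If $P$ has no exponential moment and $\Omega$ is strictly convex, every policy with finite maximal regret is constant. The limit \eqref{eq:YY} then fails whenever $V_M>0$.

\subsection{Relation to existing literature}

\paragraph{Local minimax regret.}
The closest work is \citet{YY}, which builds on the local theory of \citet{DR}. Gaussian limits for regret also appear in treatment choice \citep{HP,Joo}. From \citet{YY} we take the formulation and the idea of applying a Gaussian rule to a truncated mean with a little added noise. Their argument bounds the loss on a fixed local ball by means of \eqref{eq:expansion}. We instead bound it by the minimax risk itself, which permits arbitrary feasible sets and growing parameter sets.

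\paragraph{Comparison of experiments.}
Gaussian approximation in deficiency distance is classical \citep{LeCam}; see \citet{Mammen} for exponential families. A deficiency bound controls the difference of risks in terms of the supremum of the loss. That supremum can exceed the minimax regret by an arbitrary factor, so it does not give a relative error bound. The relative bound comes from Lemmas~\ref{lem:anchor} and~\ref{lem:transfer}. We also use Cram\'er's exponential tilting and the maximized-likelihood measure of \citet{Shtarkov}.

\paragraph{Tails and mean estimation.}
That a tiny distant mass can move a mean undetected is the observation of \citet{BS}. Two-point lower bounds for functionals were developed by \citet{DL}. For heavy-tailed means, see \citet{DLSV}, whose hard pairs resemble the clipped perturbations used here, and \citet{VZ}. \citet{Lam} expands worst-case expectations over small KL balls. Our entropy estimate is a variant of the weighted Pinsker inequalities of \citet{BV}.

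\paragraph{Gaussian models with bounded bias.}
Gaussian experiments with an unidentified shift are studied by \citet{Stoye}, \citet{AK}, and \citet{Yata}. There the set of shifts is a modeling assumption. Here it is derived from the KL constraint.

\subsection{Organization}
Section~\ref{sec:main} states the uniform comparison and the critical radius. Section~\ref{sec:beyond} treats larger radii, smooth instances, and heavy tails. Section~\ref{sec:discussion} describes what remains open. The proofs are in the Supplement.

\section{Gaussian Approximation on KL Neighborhoods}
\label{sec:main}

\subsection{Problem setup}

We write $|\cdot|$ for the Euclidean norm and $B(r)$ for the closed ball of radius $r$ about the origin. Put $\xi=\Sigma^{-1/2}(x-\mu)$ and $m_Q=\E_Q\xi$. The neighborhood and its set of standardized means are
\[
\mathcal Q_\rho=\{Q:\E_Q|x|<\infty,\ \KL(Q\|P)\le\rho\},\qquad
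\mathcal M_\rho=\{m_Q:Q\in\mathcal Q_\rho\}.
\]
The regret of $w$ at the standardized mean $m$ is
\[
L(m,w)=f_*(\mu+\Sigma^{1/2}m)-w^\top(\mu+\Sigma^{1/2}m).
\]
We compare
\[
\RK=\inf_{\hat w}\sup_{Q\in\mathcal Q_\rho}\E_{Q^{\otimes n}}L(m_Q,\hat w),
\qquad
\RG=\inf_{w(\cdot)}\sup_{m\in\mathcal M_\rho}\E\,L\bigl(m,w(m+G/\sqrt n)\bigr).
\]
Both infima are over measurable maps into $\Omega$. Since $L$ is affine in $w$, auxiliary randomization can be averaged out without changing the risk. A ratio $0/0$ of risks is read as one.

The Gaussian benchmark uses the exact mean set rather than a covariance ellipsoid. This is unavoidable in a uniform statement. If the two sets differ, a separating hyperplane gives a center and a segment $\Omega$ for which one of the two Gaussian risks is zero and the other is positive.

\subsection{A tail index}

Let $\|Y\|_{\exp}=\inf\{c>0:\E_Pe^{|Y|/c}\le2\}$. Except in Section~\ref{sec:heavy}, we assume
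\begin{equation}
\|\xi\|_{\exp}\le b<\infty,
\label{eq:E}
\end{equation}
which is the exponential-moment condition of \citet{YY}. For $\tau>0$, set
\[
h_\tau(s)=\min\{s^2,\tau s\},\qquad \kappa(\tau)=\|h_\tau(|\xi|)\|_{\exp}\le b\tau .
\]
The function $\kappa$ is nondecreasing and $\kappa(\tau)/\tau$ is nonincreasing. Hence the equation
\begin{equation}
v=\rho\,\kappa\bigl(\sqrt{n(1+v)}\,\bigr)
\label{eq:v}
\end{equation}
has a unique positive solution $v=v(n,\rho)$. We also write
\[
\varepsilon=n^{-1/2}+\sqrt\rho .
\]

\subsection{The optimal relative error}

\begin{theorem}[Uniform Gaussian approximation and its sharpness]
\label{thm:main}
Assume \eqref{eq:E}. There are positive constants $c_0,c,C_0,C$, depending only on $d$ and $b$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item \emph{Approximation.} For every $n\ge1$, every $0<\rho\le c_0$, and every nonempty compact convex $\Omega$,
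\[
(1-C\varepsilon)\,\RG\le\RK\le\{1+C(\varepsilon+v)\}\,\RG .
\]
\item \emph{Sharpness.} Let $d\ge2$ and $C_0/n\le\rho\le c_0$. Given $\Sigma$ and the law of $\xi$, there are a center $\mu$ and a segment or ellipsoid $\Omega$ such that
\[
\RK\ge\{1+c(\sqrt\rho+v)\}\,\RG>0 .
\]
\end{enumerate}
In the range of (ii), therefore,
\begin{equation}
\sup_{\mu,\Omega}\left|\frac{\RK}{\RG}-1\right|\asymp\sqrt\rho+v .
\label{eq:twosided}
\end{equation}
\end{theorem}

The two terms have different sources. A bounded perturbation of the density can raise the variance by a fraction of order $\sqrt\rho$. A perturbation of the tails can raise the effective variance by a fraction of order $v$. The theorem does not require $v$ to be small.

\begin{corollary}[Neighborhoods of radius $1/n$]
\label{cor:fixed}
Assume \eqref{eq:E} and let $\rho=M^2/(2n)$ with $M$ fixed. Then
\[
\RK=\{1+O(n^{-1/2})\}\,\RG
\]
uniformly in $\mu$ and $\Omega$. The order $n^{-1/2}$ is optimal if $d\ge2$ and $M^2\ge2C_0$. If \eqref{eq:expansion} holds, then \eqref{eq:YY} follows.
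\end{corollary}

The corollary covers remainders that oscillate between different powers and remainders that vanish faster than every power. For these, no expansion \eqref{eq:expansion} with $V_M>0$ is available. It also covers feasible sets and centers that change with $n$.

\subsection{A necessary and sufficient condition on the radius}

\begin{corollary}[The critical radius]
\label{cor:critical}
Let $d\ge2$, fix a law of $\xi$ satisfying \eqref{eq:E}, and let $\rho=\rho_n\to0$. Then
\[
\sup_{\mu,\Omega}|\RK/\RG-1|\to0
\quad\Longleftrightarrow\quad
\rho_n\,\kappa(\sqrt n)\to0 .
\]
\end{corollary}

\begin{example}[Exponential-power tails]
Suppose that $-\log P\{|\xi|>s\}\asymp s^\zeta$ as $s\to\infty$, with $1\le\zeta\le2$. For $Y\ge0$ one has $\|Y\|_{\exp}\asymp\sup_{y>0}y/\log(2/P\{Y>y\})$. Thus, for $\tau\ge1$,
\[
\kappa(\tau)\asymp\sup_{s\ge1}s^{-\zeta}h_\tau(s)=\tau^{2-\zeta},
\qquad
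v\asymp\rho\,n^{1-\zeta/2}+\bigl(\rho\,n^{1-\zeta/2}\bigr)^{2/\zeta}.
\]
For every sub-Gaussian law, $\kappa$ is bounded. Table~\ref{tab:tails} lists the consequences.
\end{example}

\begin{table}[ht]
\centering
\caption{Worst-case relative error and range of the Gaussian approximation.}
\label{tab:tails}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Tails & Order of \eqref{eq:twosided} & Gaussian range\\
\midrule
Sub-Gaussian & $\sqrt\rho$ & $\rho=o(1)$\\
$1<\zeta<2$ & $\sqrt\rho+\rho n^{1-\zeta/2}+(n\rho)^{2/\zeta}/n$ & $\rho=o(n^{\zeta/2-1})$\\
$\zeta=1$ & $\rho\sqrt n+n\rho^2$ & $\rho=o(n^{-1/2})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Minimax Regret beyond the Gaussian Range}
\label{sec:beyond}

\subsection{A Gaussian benchmark with an unobservable shift}

Let $\Lambda(\theta)=\log\E_Pe^{\theta^\top\xi}$, let $\Lambda^*$ be its convex conjugate, and put
\[
\Theta=\{\theta:\Lambda(\theta)<\infty\},\qquad
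\Theta^\circ=\{u:\theta^\top u\le1\text{ for all }\theta\in\Theta\}.
\]
Under \eqref{eq:E}, $\Theta^\circ$ is compact and convex, and $0\in\Theta^\circ\subset B(b)$. For $\rho\le c_0$ we have $\mathcal M_\rho=\{\Lambda^*\le\rho\}$; see Section~\ref{app:entropy}. Define
\[
\RS=\inf_{w(\cdot)}\ \sup_{\substack{s\ge0,\ u\in\Theta^\circ\\ \Lambda^*(m)+s\le\rho}}
\E\,L\bigl(m+su,\ w(m+G/\sqrt n)\bigr).
\]
In this model, a displacement $m$ seen in the data costs $\Lambda^*(m)$, and a further hidden displacement $su$ costs $s$. Taking $s=0$ shows that $\RS\ge\RG$.

\begin{theorem}[Exact risk for tails of exponential order]
\label{thm:shift}
Assume \eqref{eq:E}.
\begin{enumerate}[label=(\roman*)]
\item \emph{Lower bound.} For all $n$, $\rho\le c_0$ and $\Omega$, we have $\RK\ge(1-C\varepsilon)\RS$, where $C$ depends only on $d$ and $b$.
\item \emph{Exact asymptotics.} Fix a law of $\xi$ for which $\Theta$ is bounded. If $n\to\infty$ and $\rho\to0$, then $\RK=\{1+o(1)\}\RS$ uniformly in $\mu$ and $\Omega$.
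\end{enumerate}
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:shift} settle both ends of the tail scale for all feasible sets and all vanishing radii. The risk is asymptotic to $\RG$ for sub-Gaussian laws and to $\RS$ for laws with bounded $\Theta$.

\subsection{Smooth instances}

When $f_*$ is $C^2$ near $\mu$, put
\[
H=\Sigma^{1/2}\nabla^2f_*(\mu)\Sigma^{1/2},\qquad
r_H^2=\min_{z\in\R^d}\max_{u\in\Theta^\circ}(u-z)^\top H(u-z).
\]

\begin{theorem}[The price of robustness at a smooth instance]
\label{thm:smooth}
Fix $P$ and $\Omega$. Assume \eqref{eq:E} and that $f_*$ is $C^2$ near $\mu$. Let $\rho\to0$ and $n\rho\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Minimax risk.}
\[
\RK=\frac{\tr H}{2n}+\frac{r_H^2\rho^2}{2}+o(n^{-1}+\rho^2).
\]
\item \emph{Truncated SAA.} Let $\widetilde\mu_n$ be the sample mean after each coordinate of each observation is clipped to $[-\sqrt n,\sqrt n]$. If $\rho\,\kappa(\sqrt n)\to0$, then both $\RK$ and the maximal regret of $w_*(\widetilde\mu_n)$ over $\mathcal Q_\rho$ equal $\tr H/(2n)+o(n^{-1})$.
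\end{enumerate}
\end{theorem}

\begin{example}[Laplace noise and the Euclidean ball]
Let $d\ge2$, $\Omega=B(1)$ and $\mu=e_1$, and let $x-\mu$ have independent coordinates with density $e^{-|z|}/2$. Then $H=2(I_d-e_1e_1^\top)$, the set $\Theta^\circ$ is the $\ell_1$ ball of radius $2^{-1/2}$, and $r_H=1$. Throughout $1/n\ll\rho\ll1$,
\[
\RK\sim\frac{d-1}{n}+\frac{\rho^2}{2}.
\]
\end{example}

\subsection{Reference laws without an exponential moment}
\label{sec:heavy}

\citet{YY} prove the lower bound in \eqref{eq:YY} under a second moment alone. The next result shows that the upper bound has no such extension. We call $\Omega$ strictly convex if every nonzero vector has a unique maximizer over $\Omega$.

\begin{proposition}[The exponential moment is necessary]
\label{prop:heavy}
Suppose that $P$ has a finite covariance $\Sigma\succ0$ and that $\|\xi\|_{\exp}=\infty$. There is a unit vector $z_P$ such that, for every $n$, every $\rho>0$, and every strictly convex $\Omega$, each policy with finite maximal regret equals $w_*(z_P)$ almost surely. If moreover \eqref{eq:expansion} holds, $\rho=M^2/(2n)$ and $V_M>0$, then
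\[
\liminf_{n\to\infty}\frac{\RK}{a(n^{-1/2})}>V_M .
\]
\end{proposition}

\section{Discussion}
\label{sec:discussion}

The geometry of $\Omega$ determines the size of the Gaussian minimax regret. Whether that regret approximates the KL benchmark uniformly over instances depends only on the radius and the tails, through $\sqrt\rho+v$.

The results have the following limits. The dimension is fixed. The policies that give the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:shift} use $P$ and $\rho$, as the benchmark allows. The extremal instance in Theorem~\ref{thm:main}(ii) may depend on $n$ and $\rho$, and a particular instance can remain Gaussian past the critical radius. Finally, for tails strictly between exponential and Gaussian, \eqref{eq:twosided} gives only the order of the worst-case ratio past the critical radius. We have not determined the exact risk there, and we expect a Poisson experiment for the extreme observations to be involved.

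\newpage
\begin{center}{\Large Supplement}\end{center}

\paragraph{Proof roadmap.}
Section~\ref{app:tools} shows that the regret of any action is controlled everywhere by its regret at a single anchor point. Section~\ref{app:transfer} uses this to move a rule from one experiment to another at a relative cost that is linear in the likelihood error. Section~\ref{app:compare} applies the transfer in both directions. Section~\ref{app:sharp} constructs the extremal instances, and Section~\ref{app:rest} proves the remaining statements.

Unless we say otherwise, $c$ and $C$ depend only on $d$ and $b$, and $\rho\le c_0$ with $c_0$ small. The density of $\mathcal N(0,\delta I_d)$ is $\phi_\delta$, with $\phi=\phi_1$, and $\Phi$ is the standard normal distribution function. Matrix norms are operator norms.

\appendix

\section{Entropy and Convexity Estimates}
\label{app:tools}

\subsection{Entropy bounds and the mean set}
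\label{app:entropy}

We use the entropy inequality $\E_Qg\le\KL(Q\|P)+\log\E_Pe^g$ throughout.

\begin{lemma}[A weighted Pinsker inequality]
\label{lem:entropy}
Let $P$ be any law and let $h\ge0$ satisfy $\|h\|_{\exp}<\infty$. If $\KL(Q\|P)\le\rho$, then
\[
\int h\dd|Q-P|\le\{1+(\E_Ph^4)^{1/2}\}\sqrt\rho+2\rho\|h\|_{\exp}.
\]
\end{lemma}

\begin{proof}
We may assume $\rho>0$. Put $g=h\operatorname{sgn}(\dd Q/\dd P-1)$ and $\lambda=\min\{\sqrt\rho,(2\|h\|_{\exp})^{-1}\}$. The entropy inequality and Taylor's formula give
\[
\int h\dd|Q-P|=\E_Qg-\E_Pg\le\frac\rho\lambda+\frac\lambda2\E_P[h^2e^{\lambda h}].
\]
By Cauchy--Schwarz, the last expectation is at most $(2\E_Ph^4)^{1/2}$.
\end{proof}

Since $h_\tau(|\xi|)\le|\xi|^2$, every $Q\in\mathcal Q_\rho$ satisfies
\begin{equation}
\int|\xi|\dd|Q-P|\le C\sqrt\rho,\qquad
\int h_\tau(|\xi|)\dd|Q-P|\le C\{\sqrt\rho+\rho\kappa(\tau)\}.
\label{eq:ent}
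\end{equation}

The derivatives of $\Lambda$ of order at most three are bounded on $B(1/(2b))$. Also $\nabla\Lambda(0)=0$ and $\nabla^2\Lambda(0)=I_d$. By the inverse function theorem, there is $r_0=r_0(d,b)>0$ such that, for $|m|\le r_0$, the law
\[
\dd P_m=e^{\theta^\top\xi-\Lambda(\theta)}\dd P,\qquad\theta=\nabla\Lambda^*(m),
\]
is well defined and has standardized mean $m$. It satisfies $\|\xi\|_{\exp}\le C$ under $P_m$, and
\begin{equation}
\KL(P_m\|P)=\Lambda^*(m),\qquad
\|\nabla^2\Lambda^*(m)-I_d\|+\|\Cov_{P_m}\xi-I_d\|\le C|m|.
\label{eq:tilt}
\end{equation}
If $m_Q=m$, then $\KL(Q\|P)=\KL(Q\|P_m)+\Lambda^*(m)$. Hence $\mathcal M_\rho=\{\Lambda^*\le\rho\}$, which is a compact convex subset of $B(C\sqrt\rho)$.

\subsection{Controlling regret from one point}

We rescale means by $\sqrt n$ and write
\[
K=\sqrt n\,\mathcal M_\rho,\qquad \ell(t,w)=L(t/\sqrt n,w),\qquad
\sigma(t)=\sqrt n\{\rho-\Lambda^*(t/\sqrt n)\}.
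\]
In the model defining $\RS$, one observes $\mathcal N(t,I_d)$ with $t\in K=\{\sigma\ge0\}$. The loss is $\ell(t+\beta,\cdot)$ with $\beta\in\sigma(t)\Theta^\circ$. By \eqref{eq:tilt}, $\sigma$ is $O(\sqrt\rho)$-Lipschitz on centered balls of radius $O(\sqrt{n\rho})$.

The function $\ell(\cdot,w)$ is nonnegative and convex, and changing $w$ adds an affine function to it. Therefore
\[
J(s,t)=\tfrac12\ell(s,w)+\tfrac12\ell(t,w)-\ell\bigl(\tfrac{s+t}2,w\bigr)
\]
does not depend on $w$, and $\ell(s,w)+\ell(t,w)\ge2J(s,t)$. So if a model contains data laws $\nu_1,\nu_2$ with losses $\ell(s,\cdot)$ and $\ell(t,\cdot)$, its minimax regret is at least
\begin{equation}
J(s,t)\int\min\{\dd\nu_1,\dd\nu_2\}.
\label{eq:twopoint}
\end{equation}
Define $\omega=\sup\{J(s,t):s,t\in K,\ |s-t|\le1\}$.

\begin{lemma}[Anchor points]
\label{lem:anchor}
There is a finite set $\mathcal A\subset K$ with the following properties. Every point of $K$ is within distance $1$ of $\mathcal A$. Every ball of radius $r$ contains at most $C(1+r)^d$ points of $\mathcal A$. Finally,
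\begin{equation}
\ell(t,w)\le C(1+|t-a|)^2\{\ell(a,w)+\omega\},\qquad a\in\mathcal A,\ t\in K,\ w\in\Omega .
\label{eq:anchor}
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal subset of $K$ with pairwise distances greater than $1/2$. For each of its points $p$, let $a$ be the centroid of $K_p=K\cap(p+B(1/2))$ within its affine hull. Let $\mathcal A$ consist of these centroids. The first two properties follow from maximality and a volume bound.

Minkowski's centroid inequality states that $s'=a-(s-a)/d$ lies in $K_p$ whenever $s$ does \citep{BF}. Note that $a=(s+ds')/(d+1)$ and $|s-s'|\le1$. The Jensen gap between $s$ and $s'$ is a nonnegative concave function of the mixing weight, so it is at most twice its value at weight $1/2$. As $\ell(s',w)\ge0$, we obtain
\[
\ell(s,w)\le(d+1)\{\ell(a,w)+2\omega\},\qquad s\in K_p .
\]
For $t\in K$, let $k=\lfloor2|t-p|\rfloor+1$ and $t_j=p+j(t-p)/k$ for $0\le j\le k$. The second differences of $j\mapsto\ell(t_j,w)$ are at most $2\omega$. Summing them and using $\ell(p,w)\ge0$ gives $\ell(t,w)\le k\,\ell(t_1,w)+k^2\omega$. Since $t_1\in K_p$ and $k\le2|t-a|+2$, this proves \eqref{eq:anchor}.
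\end{proof}

For $y\in\R^d$, let $a(y)$ be a nearest anchor, with ties broken in a fixed order. Let $w_0(y)$ be a fixed optimal action at $a(y)$. For every $t\in K$,
\begin{equation}
|y-a(y)|\le|y-t|+1,\qquad \ell(t,w_0(y))\le C\omega(1+|y-t|)^2 .
\label{eq:default}
\end{equation}
Together with \eqref{eq:twopoint}, this yields
\begin{equation}
2\Phi(-1/2)\,\omega\le\RG\le C\omega .
\label{eq:modulus}
\end{equation}

\begin{lemma}[Regret at a shifted mean]
\label{lem:reflect}
For $t\in K$, $\beta\in\sigma(t)\Theta^\circ$, $|\lambda|\le2$ and $w\in\Omega$,
\[
\ell(t+\lambda\beta,w)\le2\ell(t,w)+128\,\RS .
\]
\end{lemma}

\begin{proof}
We have $|\beta|\le b\sigma(t)$. By the Lipschitz bound, $\sigma(s)\ge\sigma(t)/2$ for all $s\in t+[-2,2]\beta$. For such $s$, the losses at $s$ and at $s+\beta/2$ both occur with the data law $\mathcal N(s,I_d)$. Thus $J(s,s+\beta/2)\le\RS$ by \eqref{eq:twopoint}. Summing second differences of step $\beta/4$ gives $J(t-2\beta,t+2\beta)\le64\RS$. By convexity the same bound holds for $J(t-\lambda\beta,t+\lambda\beta)$. The claim follows because $\ell(t-\lambda\beta,w)\ge0$.
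\end{proof}

\section{Transferring Rules between Experiments}
\label{app:transfer}

For small $\delta>0$, put $T_\delta=\frac1{24}\log(1/\delta)$.

\subsection{A transfer lemma with relative error}

\begin{lemma}[Transfer]
\label{lem:transfer}
Let $A\ge1$, $0<\delta\le\delta_0(d,A)$ and $\bar\omega\ge\omega$. Let $N$ be a $\sigma$-finite measure on $\R^d$, and put $\gamma_t(\dd y)=e^{-|y-t|^2/2}N(\dd y)$. Suppose that probability laws $\pi_t$ and a rule $w:\R^d\to\Omega$ satisfy, for every $t\in K$,
\begin{equation}
\int\ell(t,w)\dd\pi_t\le R,\qquad
\pi_t\ge(1-A\delta e^{6|y-t|})\gamma_t\quad\text{on }\{|y-t|\le T_\delta+1\}.
\label{eq:source}
\end{equation}
Then there is a rule $w':\R^d\to\Omega$ with the following property. Let $t\in K$, let $t'\in\R^d$ satisfy $\ell(t',\cdot)\le2\ell(t,\cdot)+\bar\omega$, and let $\nu$ be a probability law with
\begin{equation}
\int e^{80|y-t|}\dd\nu\le A,\qquad
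\nu\le(1+A\delta e^{6|y-t|})\gamma_t\quad\text{on }\{|y-t|\le T_\delta\}.
\label{eq:target}
\end{equation}
Then, with $C=C(d,A)$,
\[
\int\ell(t',w')\dd\nu\le\int\ell(t',w)\dd\pi_t+C\delta(R+\bar\omega).
\]
Moreover, $\ell(t,w'(y))\le C\delta^{-2}(1+\operatorname{diam}K)^2(R+\bar\omega)$ for all $t\in K$ and $y\in\R^d$.
\end{lemma}

\begin{proof}
Write $S=R+\bar\omega$, $T=T_\delta$ and $r=|y-a(y)|$. Define
\[
\alpha(y)=(1-2A\delta e^{12r})_+\,\I\{\ell(a(y),w(y))\le\delta^{-2}S\},
\qquad w'=\alpha w+(1-\alpha)w_0 .
\]
The last assertion follows from \eqref{eq:anchor}.

Fix $t,t',\nu$, and write $u=|y-t|$ and $\eta=A\delta e^{6u}$. For $u\le T+1$ we have $\eta\le Ae^6\delta^{3/4}\le1/2$. In the same way, \eqref{eq:source} gives $\gamma_a\le2\pi_a$ on $\{|y-a|\le T+1\}$ for every anchor $a$. By \eqref{eq:anchor} and \eqref{eq:default},
\begin{equation}
\ell(t',\cdot)\le C(1+u)^2\{\ell(a(y),\cdot)+\bar\omega\}.
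\label{eq:envelope}
\end{equation}
We bound $\int\alpha\,\ell(t',w)\dd\nu$ on three regions and then treat $w_0$.

\emph{The region $u\le\min\{2r,T\}$.} Here $\alpha\le1-2\eta$, so
\[
\alpha\nu\le(1-2\eta)(1+\eta)\gamma_t\le(1-\eta)\gamma_t\le\pi_t .
\]

\emph{The region $2r<u\le T$.} Here $\alpha\nu\le\pi_t+2\eta\gamma_t$. On the part where $a(y)=a$, we have $|t-a|\le3u/2$ and
\[
\gamma_t=e^{-(u^2-r^2)/2}\gamma_a\le2e^{-3u^2/8}\pi_a .
\]
Since $(1+u)^2e^{6u-3u^2/8}\le Ce^{-|t-a|}$, \eqref{eq:envelope} shows that the term $2\eta\gamma_t$ contributes at most
\[
C\delta\sum_{a\in\mathcal A}e^{-|t-a|}\int\{\ell(a,w)+\bar\omega\}\dd\pi_a\le C\delta S .
\]
The first two regions together thus contribute at most $\int\ell(t',w)\dd\pi_t+C\delta S$.

\emph{The region $u>T$.} By \eqref{eq:envelope} and the indicator in $\alpha$, the contribution is at most
\[
C\delta^{-2}S\int_{u>T}(1+u)^2\dd\nu\le C\delta^{-2}e^{-79T}S\le C\delta S .
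\]

\emph{The default action.} By \eqref{eq:envelope}, $\ell(t',w_0)\le C\bar\omega(1+u)^2$. Since $r\le u+1$,
\[
1-\alpha\le2A\delta e^{12(u+1)}+\I\{u>T\}+\I\{u\le T,\ \ell(a(y),w(y))>\delta^{-2}S\}.
\]
The first two terms contribute at most $C\delta\bar\omega$, by the exponential moment in \eqref{eq:target}. On $\{u\le T,\ a(y)=a\}$ we have $|t-a|\le2T+1$ and
\[
\nu\le2\gamma_t\le2e^{T+1}\gamma_a\le4e^{T+1}\pi_a .
\]
Markov's inequality gives $\pi_a\{\ell(a,w)>\delta^{-2}S\}\le\delta^2$, also when $S=0$. The third term therefore contributes at most $C\bar\omega(1+T)^{d+2}e^T\delta^2\le C\delta\bar\omega$.
\end{proof}

\subsection{Densities of smoothed sums}

\begin{lemma}[Density bounds]
\label{lem:density}
Let $U_1,\dots,U_k$ be i.i.d.\ centered vectors in $\R^d$, and put $\Gamma=k\Cov U_1$. For $0<\delta\le\delta_0(d)$, let $q$ be the density of $\sum_iU_i+\sqrt\delta\,G$, with $G$ independent of the $U_i$. Suppose that
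\[
\|\Gamma-I_d\|\le\eta,\qquad k\,\E|U_1|^3\le\eta .
\]
\begin{enumerate}[label=(\roman*)]
\item If $\delta\le\eta\le\delta^{2/3}$, then $\sup|q-\phi|\le C_d\,\eta$.
\item If $\eta=\delta$, $|U_1|\le2$ and $|z-t|\le\delta$, then $\nu(\dd y)=q(y-z)\dd y$ satisfies \eqref{eq:target} with $\gamma_t=\mathcal N(t,I_d)$ and $A=C_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use Lemma~1 in Chapter~V of \citet{Petrov}. It states that if a standardized sum of independent real variables has third-moment Lyapunov ratio $L_3$, then its characteristic function is within $16L_3|s|^3e^{-s^2/3}$ of $e^{-s^2/2}$ for $|s|\le1/(4L_3)$. Apply this to one-dimensional projections and use $\|\Gamma+\delta I_d-I_d\|\le2\eta$. The Fourier transforms then satisfy
\[
|\hat q(s)-\hat\phi(s)|\le C\eta(1+|s|)^3e^{-|s|^2/6},\qquad|s|\le c/\eta .
\]
Both transforms are bounded by $e^{-\delta|s|^2/2}$. The integral of this function over $|s|>c/\eta$ is at most $C\delta^{-d/2}\exp(-c\delta^{-1/3})\le C\delta$. Fourier inversion proves (i).

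(ii) Lyapunov's inequality gives $1/k\le C\delta^2$. Let $g(\lambda)=\E e^{\lambda^\top U_1}$. By Taylor's formula, for all $\lambda$,
\begin{equation}
0\le k\log g(\lambda)\le k\{g(\lambda)-1\}\le|\lambda|^2/2+C\delta e^{3|\lambda|}.
\label{eq:mgf}
\end{equation}
This proves the exponential-moment bound in \eqref{eq:target}.

Now let $|\lambda|\le T_\delta+1$, and let $\E_\lambda$ denote expectation after tilting by $e^{\lambda^\top U_1}/g(\lambda)$. From \eqref{eq:mgf} and $|e^{\lambda^\top U_1}-1|\le|\lambda||U_1|e^{2|\lambda|}$, each of
\[
\|k\,\E_\lambda U_1U_1^\top-I_d\|,\qquad k|\E_\lambda U_1|^2,\qquad k\,\E_\lambda|U_1|^3
\]
is at most $C\delta e^{5|\lambda|}\le C\delta^{19/24}$. The function $e^{\lambda^\top y}q(y)/\{g(\lambda)^ke^{\delta|\lambda|^2/2}\}$ is a translate of the density of the smoothed sum of the centered tilted variables. By (i), it is at most $(2\pi)^{-d/2}+C\delta e^{5|\lambda|}$. Taking $y=\lambda$ and using \eqref{eq:mgf} gives
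\[
q(\lambda)\le(1+C\delta e^{5|\lambda|})\,\phi(\lambda).
\]
Finally, set $\lambda=y-z$ and use $\phi(y-z)\le e^{\delta|y-t|}\phi(y-t)$.
\end{proof}

\section{Proofs of the Comparison Theorems}
\label{app:compare}

\subsection{Proof of Theorem~\ref{thm:shift}(i)}

\begin{proof}
We may assume that $\varepsilon$ is small, since otherwise the claim is trivial for large $C$. Let $\hat w$ be a policy with maximal regret $R$ over $\mathcal Q_\rho$.

\emph{Step 1: hidden shifts.} We claim that
\begin{equation}
\E_{P_m^{\otimes n}}L(m+su,\hat w)\le R
\qquad\text{if }s\ge0,\ u\in\Theta^\circ,\ \Lambda^*(m)+s\le\rho .
\label{eq:hidden}
\end{equation}
The function $I(z)=\inf\{\KL(Q\|P):m_Q=z\}$ is convex and finite near $0$. Its conjugate is $\Lambda$. Indeed, one inequality is the entropy inequality, and the other follows by conditioning exponential tilts on large balls. Thus $\Lambda^*$ is the closure of $I$, and the two functions agree on the common interior of their domains.

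Since $\Lambda\ge0$, we have $\Lambda^*(ku)\le k$ for all $k>0$. For $0<\lambda<1$, the point $\lambda ku$ is therefore interior. So there is a law $Q_k$ with standardized mean $\lambda ku$ and $\KL(Q_k\|P)\le\lambda k+1$. By convexity of relative entropy, $(1-s/k)P_m+(s/k)Q_k\in\mathcal Q_\rho$ for large $k$. As $k\to\infty$, this law tends to $P_m$ in total variation, and its standardized mean tends to $m+\lambda su$. Since $n$ is fixed and $\Omega$ is bounded, letting $k\to\infty$ and then $\lambda\uparrow1$ proves \eqref{eq:hidden}.

\emph{Step 2: the sufficient statistic.} Let $\pi_t$ be the law of $S=n^{-1/2}\sum_i\xi_i$ under $P_{t/\sqrt n}^{\otimes n}$, and put $w(S)=\E_{P^{\otimes n}}[\hat w\mid S]\in\Omega$. By sufficiency and \eqref{eq:hidden},
\begin{equation}
\int\ell(t+\beta,w)\dd\pi_t\le R,\qquad t\in K,\ \beta\in\sigma(t)\Theta^\circ .
\label{eq:suff}
\end{equation}
Write $T=T_\varepsilon$ and $K^+=K+B(T+2)$. Since $T\le\log n$ and $\varepsilon$ is small, $K^+\subset B(r_0\sqrt n)$. Define the finite measure
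\[
N(\dd s)=e^{n\Lambda^*(s/\sqrt n)}\,\I\{s\in K^+\}\,\pi_0(\dd s).
\]
For $y\in K^+$, we have $\pi_y(\dd s)=e^{-\mathcal B(s,y)}N(\dd s)$ on $K^+$, where $\mathcal B\ge0$ is the Bregman divergence of $n\Lambda^*(\cdot/\sqrt n)$. By \eqref{eq:tilt},
\[
\bigl|\mathcal B(s,t)-|s-t|^2/2\bigr|\le C\varepsilon(1+|s-t|)^3,\qquad t\in K,\ s\in K^+ .
\]
Hence \eqref{eq:source} holds with $\delta=\varepsilon$.

\emph{Step 3: simulation from Gaussian data.} For $\dist(y,K)\le T+1$, put
\[
Z(y)=\int_{|s-y|\le1}\phi_\varepsilon(y-s)N(\dd s).
\]
We have $N\ge\pi_y$ on $K^+$, and $\phi_\varepsilon\le\varepsilon$ outside $B(1)$. Also, $\int\phi_\varepsilon(y-s)\pi_y(\dd s)$ is the density of $S+\sqrt\varepsilon\,G$ at its mean. Lemma~\ref{lem:density}(i), with $\eta=C\varepsilon\{1+\dist(y,K)\}$, therefore gives
\[
Z(y)\ge(2\pi)^{-d/2}-C\varepsilon\{1+\dist(y,K)\}.
\]
Given a Gaussian observation $Y=y$ with $\dist(y,K)\le T+1$, draw $S'$ from the law
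\[
Z(y)^{-1}\phi_\varepsilon(y-s)\,\I\{|s-y|\le1\}\,N(\dd s).
\]
For other $y$, put $S'=y$. Let $\nu$ be the law of $S'$ when $Y\sim\mathcal N(t,I_d)$ and $t\in K$. Since $|S'-Y|\le1$, the moment bound in \eqref{eq:target} holds. On $\{|s-t|\le T\}$,
\begin{align*}
\nu(\dd s)&\le\{1+C\varepsilon(1+|s-t|)\}(2\pi)^{d/2}\phi_{1+\varepsilon}(s-t)N(\dd s)\\
&\le\{1+C\varepsilon(1+|s-t|)^2\}\,\gamma_t(\dd s).
\end{align*}
So \eqref{eq:target} holds.

Apply Lemma~\ref{lem:transfer} with $\bar\omega=\omega+128\RS$, which is at most $C\RS$ by \eqref{eq:modulus}. Lemma~\ref{lem:reflect} permits $t'=t+\beta$. By \eqref{eq:suff}, the randomized rule $w'(S')$ shows that
\[
\RS\le R+C\varepsilon(R+\RS).
\]
Letting $R\downarrow\RK$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:shift}(i) and $\RS\ge\RG$.

For the upper bound, fix $Q\in\mathcal Q_\rho$ and put $t=\sqrt n\,m_Q$. For $\sqrt n\le\tau\le\sqrt{n(1+v)}$, let
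\[
Y_i=\xi_i\I\{|\xi_i|\le\tau\},\qquad V=n^{-1/2}\sum_{i=1}^nY_i .
\]
Each of $|Y_1|^2$, $|Y_1|^3/\tau$ and $\tau|\xi_1-Y_1|$ is at most $h_\tau(|\xi_1|)$. Under $P$, the last two have expectation at most $C/\tau$, and $\|\E_PY_1Y_1^\top-I_d\|\le C/\tau$. Since $\rho\kappa(\tau)\le v$, \eqref{eq:ent} gives $|\E_QY_1|\le C\varepsilon$ and
\begin{equation}
\tau\,|\E_QY_1-m_Q|+\|\Cov_QY_1-I_d\|+\tau^{-1}\E_Q|Y_1|^3\le C(\varepsilon+v).
\label{eq:moments}
\end{equation}

Suppose first that $\varepsilon+v$ is below a small constant. Take $\tau=\sqrt n$ and $\delta=C'(\varepsilon+v)$ with $C'$ large. By \eqref{eq:moments}, Lemma~\ref{lem:density}(ii) applies to $U_i=(Y_i-\E_QY_i)/\sqrt n$ with $z=\E V$. So the law of $V+\sqrt\delta\,G$ satisfies \eqref{eq:target}.

Let $w$ be a Gaussian rule with maximal regret $R$ on $K$. Apply Lemma~\ref{lem:transfer} with $\pi_t=\gamma_t=\mathcal N(t,I_d)$, $\bar\omega=\omega$ and $t'=t$. The policy $w'(V+\sqrt\delta\,G)$ does not depend on $Q$, and its regret is at most $R+C\delta(R+\omega)$. Letting $R\downarrow\RG$ and using \eqref{eq:modulus} proves the bound in this case.

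Otherwise, take $\tau=\sqrt{n(1+v)}$. By \eqref{eq:moments},
\[
\E|V-t|^2\le C(1+v)+Cn(1+v)^2/\tau^2\le C(1+v).
\]
By \eqref{eq:default} and \eqref{eq:modulus}, the policy $w_0(V)$ has regret at most $C(1+v)\RG$. In the present case this is at most $C(\varepsilon+v)\RG$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shift}(ii)}

\begin{proof}
By part (i), only the upper bound is needed. Fix $0<\eta<1/3$. In this proof constants may depend on $\eta$ and on the law of $\xi$, but not on $Q$, $\mu$ or $\Omega$. Put $p(\beta)=\sup_{\theta\in\Theta}\theta^\top\beta$. Since $\Theta$ is bounded, $p(\beta)\asymp|\beta|$, and $\Theta^\circ=\{p\le1\}$.

For $Q\in\mathcal Q_\rho$, write
\[
m=m_Q,\qquad s=\rho-\Lambda^*(m)\ge\KL(Q\|P_m),\qquad\bar s=s+n^{-1/4}.
\]

\emph{Step 1: the truncation bias.} Let $\beta_\tau=\E_Q[\xi\,\I\{|\xi|>\tau\}]$. Choose a finite set $\Theta_\eta\subset\operatorname{int}\Theta$ with $p(\beta)\le(1+\eta)\max_{\theta\in\Theta_\eta}\theta^\top\beta$ for all $\beta$. For $\theta\in\Theta_\eta$ and small $\rho$, the entropy inequality relative to $P_m$ gives
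\[
\theta^\top\beta_\tau\le s+\E_{P_m}[e^{\theta^\top\xi}\I\{|\xi|>\tau\}]\le s+Ce^{-c\tau}.
\]
If $\tau\ge\bar s^{-1/2}/2$, then $e^{-c\tau}\le C\bar s^4\le C(s^4+1/n)$. For such $\tau$ and small $\rho$,
\begin{equation}
p(\beta_\tau)\le(1+2\eta)s+C/n .
\label{eq:bias}
\end{equation}

\emph{Step 2: choosing the truncation level.} Let $k=\lceil n^{9/10}\rceil$, and let $\hat m$ be the average of $\xi_i\I\{|\xi_i|\le n^{1/8}\}$ over $i\le k$. By \eqref{eq:bias} and Hoeffding's inequality, $|\hat m-m|\le C\bar s$ outside an event of probability at most $2d\exp(-cn^{3/20})$. When this bound holds, $|\Lambda^*(\hat m)-\Lambda^*(m)|=o(\bar s)$. Hence
\[
\tau=\{(\rho-\Lambda^*(\hat m))_++n^{-1/4}\}^{-1/2}
\]
lies between $\bar s^{-1/2}/2$ and $2\bar s^{-1/2}$. Always $\tau\le n^{1/8}$.

Condition on such a value of $\hat m$. Put $Y_i=\xi_i\I\{|\xi_i|\le\tau\}$ for $i>k$, and $V=\sqrt n\,(n-k)^{-1}\sum_{i>k}Y_i$. Lemma~\ref{lem:entropy}, with $P_m$ in place of $P$, gives
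\[
\int h_\tau(|\xi|)\dd|Q-P_m|\le C(\sqrt s+s\tau)\le C\sqrt\rho .
\]
It follows that $\|\Cov_QY_i-I_d\|\le C(\sqrt\rho+n^{-1/8})$ and $\E_Q|Y_i|^3\le Cn^{1/8}$. So the centered summands of $V$ satisfy the conditions of Lemma~\ref{lem:density}(ii) with $\delta=C(\sqrt\rho+n^{-1/10})$.

\emph{Step 3: reduction to the shifted model.} We have $\E V=\sqrt n(m-\beta_\tau)$. By \eqref{eq:bias}, there is a multiple $\beta$ of $\beta_\tau$ with
\[
|\beta-\sqrt n\beta_\tau|\le C/\sqrt n,\qquad p(\beta)\le(1+2\eta)\,\sigma(\sqrt n\,m).
\]
Put $t=\sqrt n\,m-\beta$, so that $|\E V-t|\le\delta$. The Lipschitz bound gives $\sigma(t)\ge(1-C\sqrt\rho)\sigma(\sqrt n\,m)$. For small $\rho$, therefore, $t\in K$ and $\beta=(1+3\eta)\beta_0$ with $\beta_0\in\sigma(t)\Theta^\circ$.

Let $w$ be a rule with maximal regret $R$ in the shifted model. By convexity and Lemma~\ref{lem:reflect}, with $w=w(t+G)$,
\[
\E\,\ell(t+\beta,w)\le(1-3\eta)\E\,\ell(t+\beta_0,w)+3\eta\,\E\,\ell(t+2\beta_0,w)\le(1+390\eta)R .
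\]
Apply Lemma~\ref{lem:transfer} with Gaussian $\pi_t$, with $\bar\omega=\omega+128\RS\le CR$, and with $t'=t+\beta=\sqrt n\,m$. The conditional regret of $w'(V+\sqrt\delta\,G)$ is at most $(1+390\eta+C\delta)R$.

On the exceptional event of Step~2, the last assertion of Lemma~\ref{lem:transfer} bounds the regret by $Cn^2R$. That event thus contributes $o(1)R$. Letting $R\downarrow\RS$ gives $\RK\le\{1+390\eta+o(1)\}\RS$, and $\eta$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}
\label{app:sharp}

\begin{proof}
Let $\vartheta\in(0,1)$ be a small constant, fixed at the end. No constant $c$ or $C$ in this proof depends on $\vartheta$. Take $C_0\ge\vartheta^{-2}$ large, and put
\[
\tau=\vartheta\sqrt{n(1+v)},\qquad D=\sqrt\rho+\rho\kappa(\tau).
\]
Then $1/\tau\le\sqrt\rho$ and $n^{-1/2}\le\vartheta D$. Since $\kappa(\tau)/\tau$ is nonincreasing, \eqref{eq:v} gives $D\ge\sqrt\rho+\vartheta v$. It suffices to find an instance with $\RK\ge(1+cD)\RG>0$.

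\emph{Step 1: inflating a truncated second moment.} We construct a unit vector $e$ and a law $Q\in\mathcal Q_{\rho/2}$ such that, with $Z=e^\top\xi$ and $h=h_\tau(|Z|)$,
\begin{equation}
\E_Qh-\E_Ph\ge cD .
\label{eq:gain}
\end{equation}

Suppose first that $\rho\kappa(\tau)\le\sqrt\rho$. Consider the four directions $e_1$, $e_2$ and $(e_1\pm e_2)/\sqrt2$. The inequality $|(e^\top\xi)^2-1|<1/4$ cannot hold for all four at once. Indeed, the product of the first two coordinates of $\xi$ would then have absolute value both above $3/4$ and below $1/4$. So one of these directions has $\E_P|Z^2-1|\ge1/16$.

Let $g_0=\{\operatorname{sgn}(Z^2-1)-\E_P\operatorname{sgn}(Z^2-1)\}/2$ and $\dd Q=(1+\sqrt{\rho/2}\,g_0)\dd P$. Since relative entropy is at most the chi-square divergence, $Q\in\mathcal Q_{\rho/2}$. We have $\E_P[g_0Z^2]\ge1/32$ and $0\le Z^2-h\le Z^4/\tau^2\le\rho Z^4$. This proves \eqref{eq:gain} in the first case.

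Otherwise $\kappa(\tau)>\rho^{-1/2}\ge12d$. The function $x\mapsto h_\tau(\sqrt x)$ is concave and vanishes at zero, so $h_\tau(|\xi|)\le\sum_jh_\tau(|e_j^\top\xi|)$. Hence some coordinate direction has $\bar\kappa:=\|h\|_{\exp}\ge\kappa(\tau)/d\ge12$. There is $y>0$ with
\[
P\{h>y\}>2e^{-4y/\bar\kappa},
\]
for otherwise integration by parts would give $\E_Pe^{4h/(3\bar\kappa)}\le2$. Necessarily $y>\bar\kappa\log2/4>2$. Put
\[
q=\frac{\rho\bar\kappa}{8y}<1,\qquad Q=(1-q)P+qP(\,\cdot\mid h>y).
\]
Then $\KL(Q\|P)\le4qy/\bar\kappa=\rho/2$, and $\E_Qh-\E_Ph\ge q(y-1)\ge\rho\bar\kappa/16$. This proves \eqref{eq:gain} in the second case.

\emph{Step 2: a hard pair.} Let $\chi$ be $Z$ clipped to $[-\tau,\tau]$, so that $Z\chi=h$. Put $A=\Cov_Q(Z,\chi)$. By \eqref{eq:ent} and $1/\tau\le\sqrt\rho$, we have $|\E_QZ|+|\E_Q\chi|\le C\sqrt\rho$ and $1-C\rho\le\E_Ph\le1$. So \eqref{eq:gain} and \eqref{eq:ent} give
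\begin{equation}
1+cD\le A\le1+CD,\qquad
\frac{\tau^2}{nA}\le\frac{\vartheta^2(1+v)}{1+c\vartheta v}\le C\vartheta .
\label{eq:A}
\end{equation}
Moreover,
\begin{equation}
1/4\le\Var_Q\chi\le A .
\label{eq:var}
\end{equation}
The upper bound holds because $\chi$ and $Z-\chi$ are nondecreasing in $Z$. For the lower bound, clip $\chi$ further at a constant level, chosen so that the resulting variable has $P$-variance at least $1/2$. Clipping does not increase variance, and Pinsker's inequality shows that the $Q$-variance of this variable is at least $1/4$.

Let $u_0$ maximize $u\Phi(-u)$ over $u>0$. Mills' inequality gives $u_0<1$. Define
\[
g=\frac{u_0(\chi-\E_Q\chi)}{\sqrt{nA}},\qquad\dd Q_\pm=(1\pm g)\dd Q .
\]
By \eqref{eq:A}, $|g|\le1/2$ for small $\vartheta$. The standardized means are $m_Q\pm\Delta$, where
\begin{equation}
e^\top\Delta=u_0\sqrt{A/n},\qquad s^2:=n\E_Qg^2=u_0^2\Var_Q\chi/A\le u_0^2 .
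\label{eq:pair}
\end{equation}
The function $\Psi(x)=x\log x-x+1$ satisfies $\Psi(xy)=y\Psi(x)+x\Psi(y)+(x-1)(y-1)$ and $\Psi(y)\le(y-1)^2$. Therefore
\[
\KL(Q_\pm\|P)\le\tfrac32\KL(Q\|P)+\E_Qg^2+|\E_Qg-\E_Pg|
\le\tfrac34\rho+\frac1n+C\sqrt{\frac\rho n}\le\rho
\]
when $C_0$ is large. Thus $Q_\pm\in\mathcal Q_\rho$. Write $\Pi=\int\min\{\dd Q_+^{\otimes n},\dd Q_-^{\otimes n}\}$. The construction uses only the law of $\xi$, so $\mu$ is still free.

\emph{Step 3: large $D$.} Choose a unit vector $e'\perp e$. Take $\Omega=\Sigma^{-1/2}B(1)$ and $\mu=\Sigma^{1/2}(e'-m_Q)$. The optimal value at the standardized mean $m$ is then $|e'+m-m_Q|$. Its Hessian is bounded on $\mathcal M_\rho$, so $0<\RG\le C/n$ by \eqref{eq:modulus}.

Since $|\Delta|\le1/2$, we have $|e'\pm\Delta|\ge1\pm\Delta^\top e'+(e^\top\Delta)^2/3$. So the Jensen gap of the pair is at least $u_0^2A/(3n)$. The Hellinger affinity of the two samples is
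\[
\bigl(\E_Q\sqrt{1-g^2}\bigr)^n\ge(1-u_0^2/n)^n\ge1-u_0^2,
\]
whence $\Pi\ge(1-u_0^2)^2/2$. By \eqref{eq:twopoint}, $\RK/\RG\ge cA\ge c_1D$. If $D\ge D_0:=2/c_1$, the ratio is at least $1+c_1D/2$.

\emph{Step 4: bounded $D$.} Suppose that $D\le D_0$. Then $A\le C$, and $s\ge c$ by \eqref{eq:var}. Using $|\chi|^3\le\tau h_\tau(|\xi|)$, \eqref{eq:ent} and \eqref{eq:A},
\[
L_3:=n\E_Q|g|^3\le\frac{C(\E_P|Z|^3+\tau D)}{\sqrt{nA}}\le C\sqrt\vartheta\,D .
\]
The log likelihood ratio of the two samples is a sum of $n$ independent copies of
\[
\log\frac{1+g}{1-g}=2g+O(|g|^3).
\]
Under $Q_\pm^{\otimes n}$, the sum has mean $\pm2s^2+O(L_3)$ and variance $4s^2+O(L_3)$. Its absolute third central moments add up to $O(L_3)$. By the Berry--Esseen theorem, each error probability of the likelihood ratio test is $\Phi(-s)+O(L_3)$. Hence
\[
\Pi\ge2\Phi(-u_0)-C\sqrt\vartheta\,D .
\]

Let $\Omega$ be the segment from $0$ to $\Sigma^{-1/2}e$, and take $\mu=-\Sigma^{1/2}m_Q$. The optimal value at $m$ is $(e^\top(m-m_Q))_+$. By \eqref{eq:twopoint}, $\RG>0$, and the plug-in rule gives $\RG\le u_0\Phi(-u_0)/\sqrt n$. By \eqref{eq:twopoint} and \eqref{eq:pair}, $\RK\ge\frac12u_0\sqrt{A/n}\,\Pi$. Therefore
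\[
\RK/\RG\ge\sqrt A-C\sqrt\vartheta\,D\ge1+cD-C\sqrt\vartheta\,D .
\]
Fixing $\vartheta$ small enough completes the proof.
\end{proof}

\section{Proofs of the Remaining Results}
\label{app:rest}

\subsection{Proofs of Corollaries~\ref{cor:fixed} and~\ref{cor:critical}}

\begin{proof}
By \eqref{eq:v},
\begin{equation}
\rho\kappa(\sqrt n)\le v\le\rho\kappa(\sqrt n)\sqrt{1+v}\le b\rho\sqrt{n(1+v)} .
\label{eq:vbounds}
\end{equation}
Thus $v=O(n^{-1/2})$ when $\rho=O(1/n)$, and Theorem~\ref{thm:main} gives the first two claims of Corollary~\ref{cor:fixed}.

For $\rho=M^2/(2n)$, \eqref{eq:tilt} shows that $K$ lies between two centered balls of radii $M+O(n^{-1/2})$. Under \eqref{eq:expansion}, the Gaussian minimax regret on a fixed ball $B(M')$, divided by $a(n^{-1/2})$, tends to $V_{M'}$, and $V_{M'}$ is continuous in $M'$ \citep[Lemma~H.4]{YY}. This gives \eqref{eq:YY}.

For Corollary~\ref{cor:critical}, \eqref{eq:vbounds} shows that $v\to0$ if and only if $\rho\kappa(\sqrt n)\to0$. Sufficiency follows from Theorem~\ref{thm:main}(i). If $v$ stays away from zero along a subsequence, then $n\rho\to\infty$ along it, and Theorem~\ref{thm:main}(ii) applies.
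\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

\begin{proof}
Write $|z|_H^2=z^\top Hz$ and $s_n=n^{-1}+\rho^2$. If an action is optimal at $\hat m$, Taylor's formula shows that its regret at $m$ is
\begin{equation}
\tfrac12|\hat m-m|_H^2+o(|\hat m-m|^2),\qquad\text{uniformly as }m,\hat m\to0 .
\label{eq:taylor}
\end{equation}

\emph{Lower bound.} By the minimax theorem, there is a random vector $U\in\Theta^\circ$ with $\E|U-\E U|_H^2=r_H^2$. Fix $0<\lambda<1$ and a bounded random vector $T$ independent of $U$. For large $n$, the choices $m=T/\sqrt n$ and $su=\lambda\rho U$ define a prior in the shifted model. Its Bayes regret is the expected Jensen gap of the optimal value under the posterior. The vector $U$ is independent of $(T,T+G)$, and $m+su=O(\sqrt{s_n})$. So the Bayes regret equals
\[
\frac1{2n}\E\bigl|T-\E[T\mid T+G]\bigr|_H^2+\frac{\lambda^2r_H^2\rho^2}2+o(s_n).
\]
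The supremum of the first expectation over bounded $T$ is $\tr H$, as one sees by truncating a diffuse Gaussian prior. Theorem~\ref{thm:shift}(i) now gives the lower bound in (i). The same argument with $U=0$ gives $\RK\ge\tr H/(2n)-o(n^{-1})$.

\emph{Upper bound in (i).} Take $\tau=\rho^{-1/2}$ and $Y=\xi\,\I\{|\xi|\le\tau\}$. Since $\rho\kappa(\tau)\le b\sqrt\rho$, \eqref{eq:ent} shows that $\Cov_QY\to I_d$ uniformly over $\mathcal Q_\rho$. Put $u_Q=\E_Q(\xi-Y)/\rho$. For $\theta\in\Theta$ and $0<\lambda<1$, the entropy inequality and H\"older's inequality give
\[
\lambda\rho\,\theta^\top u_Q\le\rho+e^{\lambda\Lambda(\theta)}P\{|\xi|>\tau\}^{1-\lambda}=\rho+o(\rho).
\]
As $\Theta$ contains a neighborhood of $0$, the vectors $u_Q$ are bounded, and all their limit points lie in $\Theta^\circ$. Hence $\sup_Q\dist(u_Q,\Theta^\circ)\to0$.

Let $z$ attain the minimum defining $r_H$, and put $\hat m=n^{-1}\sum_iY_i+\rho z$. Uniformly in $Q$,
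\[
\E|\hat m-m_Q|_H^2\le\tr H/n+r_H^2\rho^2+o(s_n),\qquad\E|\hat m-m_Q|^2=O(s_n).
\]
Use an action optimal at $\hat m$ if $|\hat m|\le\rho^{1/4}$, and use $w_*(\mu)$ otherwise. The second event has probability $O(s_n/\sqrt\rho)$, and the regret on it is $O(\rho)$. Now \eqref{eq:taylor} gives the upper bound.

\emph{Upper bound in (ii).} Let $\tilde x$ be the clipped observation, and allow constants to depend on $P$. For large $n$,
\[
|\tilde x-\mu|^2+\sqrt n\,|x-\tilde x|\le C\,h_{\sqrt n}(|\xi|),\qquad|\tilde x-\mu|\le C\sqrt n .
\]
Under $P$, we have $\Cov_P\tilde x\to\Sigma$ and $\sqrt n\,\E_P|x-\tilde x|\to0$. By \eqref{eq:ent} and $\rho\kappa(\sqrt n)\to0$, both limits hold uniformly over $\mathcal Q_\rho$.

Thus $\sqrt n(\widetilde\mu_n-\E_Qx)$ has second-moment matrix $\Sigma+o(1)$. Its fourth moment is bounded, because $\E_Q|\tilde x-\mu|^4\le Cn$. The event $|\widetilde\mu_n-\E_Qx|>n^{-1/8}$ therefore has probability $O(n^{-3/2})$, and the regret is bounded. On the complement, \eqref{eq:taylor} gives the claim.
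\end{proof}

\subsection{Proof of Proposition~\ref{prop:heavy}}

\begin{proof}
Some signed coordinate $Z$ of $x-\mu$ has $\E_Pe^{cZ}=\infty$ for all $c>0$. So there are $s_k\to\infty$ such that $I_k=-\log P\{Z>s_k\}$ satisfies $I_k\to\infty$ and $I_k/s_k\to0$. Put
\[
q_k=(s_kI_k)^{-1/2},\qquad Q_k=(1-q_k)P+q_kP(\,\cdot\mid Z>s_k),\qquad\mu_k=\E_{Q_k}x .
\]
Then $\KL(Q_k\|P)\le q_kI_k\to0$ and $\E_{Q_k}Z\ge q_ks_k\to\infty$. Along a subsequence, $\mu_k/|\mu_k|$ converges to a unit vector $z_P$.

Let $\hat w$ have finite maximal regret. Divide its regret under $Q_k$ by $|\mu_k|$. Since $Q_k^{\otimes n}\to P^{\otimes n}$ in total variation, the limit gives
\[
\E_{P^{\otimes n}}[f_*(z_P)-\hat w^\top z_P]=0 .
\]
By strict convexity, $\hat w=w_*(z_P)$ almost surely under $P^{\otimes n}$, and hence under every $Q^{\otimes n}$ with $Q\in\mathcal Q_\rho$.

For the second claim, let $T$ attain the supremum in \eqref{eq:YY}. Such a $T$ exists because the laws on $B(M)$ form a weakly compact set and the functional is weakly continuous, by dominated convergence. Put $\hat T(y)=\E[T\mid T+G=y]$ and $\hat T=\hat T(T+G)$.

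For every $\lambda<1$, the set $\sqrt n\,\mathcal M_\rho$ contains $B(\lambda M)$ for large $n$. This follows from the bounded-score tilts of \citet[Lemma~H.1]{YY}, which require only a second moment. The maximal regret of a constant action is at least the Jensen gap under the prior $\lambda T/\sqrt n$. The convergence in \eqref{eq:expansion} is locally uniform by convexity. Letting $n\to\infty$ and then $\lambda\uparrow1$, we obtain
\[
\liminf_{n\to\infty}\frac{\RK}{a(n^{-1/2})}\ge\E\psi_0(T)-\psi_0(\E T)
=V_M+\{\E\psi_0(\hat T)-\psi_0(\E\hat T)\}.
\]
Suppose that the term in braces is zero. Then $\psi_0$ is affine on the closed convex hull of the support of $\hat T$. The map $\hat T(\cdot)$ is continuous. For each unit vector $e$, the quantity $e^\top\hat T(se)$ tends, as $s\to\infty$, to the maximum of $e^\top t$ over the support of $T$. So that convex hull contains the support of $T$. This forces $V_M=0$, contrary to the assumption.
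\end{proof}

\end{document}
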